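\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_{+}}
\newcommand{\N}{\mathbb{N}}

\title{Monochromatic Sums and Products over $\Q$: A Short Linear Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hindman conjectured that every finite coloring of the naturals admits, for each $n$, some $n$ numbers whose nonempty subset sums and subset products share one color. Alweiss proved this for the rationals by an iteration built on the multidimensional polynomial van der Waerden theorem. We give a proof of Alweiss's theorem that takes about a page and needs no polynomial recurrence. It uses only two classical results, Gallai's theorem and the finite unions theorem.
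\end{abstract}

\section{Introduction}

Arithmetic Ramsey theory begins with Schur \cite{schur}, who showed that some color class of any finite coloring of $\N$ contains a triple $\{x,y,x+y\}$. Folkman's theorem (see \cite{grs}) replaces the triple by all nonempty subset sums of $n$ numbers, and Hindman \cite{fsum} replaced the $n$ numbers by an infinite sequence. Each of these results has a multiplicative twin, obtained by restricting the coloring to powers of $2$.

It is much harder to have sums and products at once. For infinite sequences it is impossible in $\N$ \cite{counter}, but Hindman \cite{hindman} expected the finite statement to hold.

\begin{conjecture}[Hindman]\label{conj:hindman}
Given $n\ge 2$ and a finite coloring of $\N$, some $x_1,\dots,x_n\in\N$ have all their nonempty subset sums and subset products in one color class.
\end{conjecture}

Moreira \cite{moreira} obtained the pattern $\{x,x+y,xy\}$ over $\N$. The full pattern for $n=2$ was obtained over large prime fields by Green and Sanders \cite{gs}, and over $\Q$ by Bowen and Sabok \cite{bs}. Alweiss \cite{alweiss} then proved the rational statement for every $n$.

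\begin{theorem}[Alweiss]\label{thm:main}
Given $n\ge 2$ and a finite coloring of $\Q$, there are nonzero $x_1,\dots,x_n\in\Q$ such that the numbers
\[
\sum_{i\in S}x_i \quad\text{and}\quad \prod_{i\in S}x_i \qquad (\emptyset\ne S\subseteq[n])
\]
all have one color.
\end{theorem}

Hunter \cite{hunter} gave a second exposition of this proof and sketched an extension. A recent preprint of OpenAI \cite{openai} proves Conjecture~\ref{conj:hindman} itself, by a much longer argument that uses nilsequences and the inverse theorem for the Gowers norms.

In this paper we give a short proof of Theorem~\ref{thm:main}. The plan is that of Alweiss. By shifting and scaling auxiliary variables, one makes certain sums of monomials take the color of one of their terms. A Ramsey argument then selects the $x_i$ from among the monomials.

The difference lies in the first stage, which is the bulk of both \cite{alweiss} and \cite{hunter}. There a single step scales many variables together. Different monomials then acquire different powers of the scale factor, which calls for the polynomial van der Waerden theorem of Bergelson and Leibman \cite{bl}. We make two changes. First, each step scales just one variable, and the equations treated at that step are linear in that variable. Second, we let colorings and coefficients depend \emph{arbitrarily} on the variables lying between the scaled one and the shifted one. Each step then preserves the form of the equations that remain, so there are no degrees, denominators or size bounds to track. To our knowledge, this is the first proof of Theorem~\ref{thm:main} that avoids polynomial recurrence.

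Section~\ref{sec:prelim} recalls the classical tools, and Section~\ref{sec:three} is an example that can be skipped. The whole proof is in Sections~\ref{sec:lemma} and~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and work in the positive rationals $\Qp$, so that division is always allowed. An \emph{$r$-coloring} is a function taking at most $r$ values. For nonempty finite sets of integers, $A<B$ means $\max A<\min B$.

Our first tool is Gallai's multidimensional form of van der Waerden's theorem \cite[Chapter 2]{grs}. Here $e_1,\dots,e_s$ are the standard basis vectors.

\begin{theorem}[Gallai]\label{thm:gallai}
For all $r,s$ there is $K=K(r,s)$ such that every $r$-coloring of $[K]^s$ has a monochromatic subset $\{u,u+ke_1,\dots,u+ke_s\}$ with $k\in[K]$.
\end{theorem}

We use it in the following form. What matters is that $K$ does not depend on $z_0$ or on the $d_t$.

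\begin{lemma}\label{lem:gallai}
Let $\phi$ be an $r$-coloring of $\Qp$, let $z_0,d_1,\dots,d_s\in\Qp$, and let $K=K(r,s)$. There are $u\in[K]^s$ and $k\in[K]$ such that $z_1=z_0+\sum_t u_td_t$ satisfies $\phi(z_1+kd_t)=\phi(z_1)$ for every $t\in[s]$.
\end{lemma}

\begin{proof}
Give $u\in[K]^s$ the color $\phi(z_0+\sum_t u_td_t)$ and apply Theorem~\ref{thm:gallai}.
\end{proof}

Our second tool is the set version of Folkman's theorem, with the sets in increasing order.

\begin{theorem}[Finite unions theorem]\label{thm:unions}
For all $n,r$ there is $N$ such that, for every $r$-coloring of the nonempty subsets of $[N]$, there are nonempty sets $B_1<\dots<B_n$ in $[N]$ whose unions $\bigcup_{i\in S}B_i$, for $\emptyset\neq S\subseteq[n]$, all have one color.
\end{theorem}

This is often stated for sets that are merely disjoint \cite[Chapter 3]{grs}, so we recall how to get the order. By Folkman's theorem there is $M$ such that every $r$-coloring of $[M]$ admits $m_1,\dots,m_n$ whose nonempty subset sums lie in $[M]$ and have one color. If $N$ is large, Ramsey's theorem gives an $M$-element set $H\subseteq[N]$ such that the color of a subset of $H$ depends only on its size. This induces a coloring of $[M]$. Choose $m_1,\dots,m_n$ for that coloring, and take consecutive blocks of $H$ of these sizes.

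\section{The three-variable case of the main lemma}\label{sec:three}

We first illustrate the argument on the equations that we will need for three variables.

\begin{proposition}
For every finite coloring $\chi$ of $\Qp$ there are $a,b,c\in\Qp$ such that
\begin{enumerate}
\item[(1)] $\chi(a+b)=\chi(b)$;
\item[(2)] $\chi(a+c)=\chi(c)$, \ $\chi(ab+c)=\chi(c)$, \ $\chi(a+bc)=\chi(bc)$, \ $\chi(a+b+c)=\chi(b+c)$;
\item[(3)] $\chi(b+c)=\chi(c)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work from the bottom of the list. By Lemma~\ref{lem:gallai} with $s=1$, there is $K$ such that for every $(a,b,c)$, one of the triples $(a,kb,c+ub)$ with $u,k\in[K]$ satisfies (3). So it suffices to make all $K^2$ of these triples satisfy (1) and (2).

For (2), this amounts to $4K^2$ equations of the form
\[
\psi_t\bigl(b,\,c+\gamma_t(b)a\bigr)=\psi_t(b,c),
\]
where each $\psi_t$ is a finite coloring of pairs. For instance, $\chi(a+kb(c+ub))=\chi(kb(c+ub))$ has this form with $\psi_t(b,z)=\chi(kb(z+ub))$ and $\gamma_t(b)=1/(kb)$. Hold $b$ fixed and apply Lemma~\ref{lem:gallai} to the coloring $z\mapsto(\psi_t(b,z))_t$, with $z_0=c$ and $d_t=\gamma_t(b)a$. We get a constant $L$ such that for every $(a,b,c)$, some triple $(\ell a,b,c')$ with $\ell\in[L]$ satisfies all these equations.

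Since (1) does not involve $c$, it remains to find $a,b$ with $\chi(\ell a+kb)=\chi(kb)$ for all $k\in[K]$ and $\ell\in[L]$. Apply Lemma~\ref{lem:gallai} to the coloring $z\mapsto(\chi(kz))_{k\in[K]}$, with $z_0=1$ and the fractions $\ell/k$ as the $d_t$. Take $b$ to be the resulting point $z_1$ and $a$ the resulting multiplier.
\end{proof}

The shift of $c$ created a term $b^2$, but by then $b$ was only a parameter. The nature of the dependence on $b$ was never used, and this suggests the general definition.

\section{Statement and proof of the main lemma}\label{sec:lemma}

Fix $N$. For $y\in\Qp^N$ and $1\le i<j\le N$, write $y_{(i,j)}=(y_{i+1},\dots,y_{j-1})$. This tuple is empty when $j=i+1$, and a function of it is then a constant.

\begin{definition}
A \emph{condition of type $(i,j)$} on $y\in\Qp^N$ is an equation
\[
\psi\bigl(w,\;y_j+\gamma(w)\,y_i\bigr)=\psi(w,\,y_j),\qquad w=y_{(i,j)},
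\]
where $\psi$ is any finite coloring of $\Qp^{\,j-i}$ and $\gamma\colon\Qp^{\,j-i-1}\to\Qp$ is any function.
\end{definition}

\begin{lemma}[Main lemma]\label{lem:main}
Every finite list of conditions has a common solution $y\in\Qp^N$.
\end{lemma}

\begin{proof}
We induct on the number of types in the list, the empty list being trivial. Among the types that occur, choose $(i,j)$ with $j$ largest and, subject to this, with $i$ largest. Let the conditions of this type be given by $(\psi_1,\gamma_1),\dots,(\psi_s,\gamma_s)$. Let $R$ be the number of colors of the product coloring $(\psi_1,\dots,\psi_s)$, and put $K=K(R,s)$. Each choice of $u\in[K]^s$ and $k\in[K]$ defines a map $y\mapsto y'$ from $\Qp^N$ to itself, which we call a \emph{move}:
\[
y'_i=ky_i,\qquad y'_j=y_j+\sum_{t=1}^s u_t\,\gamma_t(y_{(i,j)})\,y_i,\qquad y'_l=y_l\quad(l\ne i,j).
\]

\medskip\noindent\textbf{Claim 1.} \emph{For every $y$, some move makes $y'$ satisfy all the listed conditions of type $(i,j)$.}

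\smallskip
Put $w=y_{(i,j)}$, which no move changes. Apply Lemma~\ref{lem:gallai} to the $R$-coloring $z\mapsto(\psi_t(w,z))_{t\in[s]}$, with $z_0=y_j$ and $d_t=\gamma_t(w)y_i$. For the resulting $u$ and $k$ we have $z_1=y'_j$ and $kd_t=\gamma_t(w)y'_i$. Hence $\psi_t(w,y'_j+\gamma_t(w)y'_i)=\psi_t(w,y'_j)$ for every $t$.

\medskip\noindent\textbf{Claim 2.} \emph{Fix a move and a listed condition $(\psi,\gamma)$ of type $(p,q)\ne(i,j)$. Then ``$y'$ satisfies $(\psi,\gamma)$'' is a condition of type $(p,q)$ on $y$.}

\smallskip
Now put $w=y_{(p,q)}$. There are constants $\lambda,\mu\in\{1,k\}$ and functions $f$ and $h\ge0$ such that
\[
y'_p=\lambda y_p,\qquad y'_{(p,q)}=f(w),\qquad y'_q=\mu y_q+h(w).
\]
Indeed, by the choice of $(i,j)$, either $q<j$, or $q=j$ and $p<i$. In the first case the move multiplies each of $y_p,\dots,y_q$ by $1$ or $k$, and $h=0$. In the second case $y_i,\dots,y_{j-1}$ are all entries of $w$. So the move fixes $y_p$, multiplies one entry of $w$ by $k$, and adds a positive function of $w$ to $y_q$.

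Thus the statement that $y'$ satisfies $(\psi,\gamma)$ reads
\[
\psi\bigl(f(w),\;\mu y_q+h(w)+\lambda\,\gamma(f(w))\,y_p\bigr)=\psi\bigl(f(w),\;\mu y_q+h(w)\bigr).
\]
This is the condition of type $(p,q)$ with coloring $(w,z)\mapsto\psi(f(w),\mu z+h(w))$ and coefficient function $w\mapsto\lambda\gamma(f(w))/\mu$, which proves the claim.

\medskip
Discard the conditions of type $(i,j)$, and replace each remaining condition by the conditions that Claim 2 gives for all $K^{s+1}$ moves. The new list is finite and has one type fewer, so it has a solution $y$. Every move takes this $y$ to a point satisfying all the original conditions of types other than $(i,j)$. By Claim 1, one of these points also satisfies those of type $(i,j)$.
\end{proof}

\section{Proof of main result}\label{sec:main}

Let $\chi$ be the given coloring restricted to $\Qp$, and suppose it has $r$ colors. Take $N$ from Theorem~\ref{thm:unions} for $n$ and $r$. For $B\subseteq[N]$ write $y_B=\prod_{l\in B}y_l$. There are two steps.

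\medskip\noindent\textbf{Step I: sums.} We find $y\in\Qp^N$ such that
\begin{equation}\label{eq:drop}
\chi(y_{A_1}+y_{A_2}+\dots+y_{A_m})=\chi(y_{A_2}+\dots+y_{A_m})
\end{equation}
for all $m\ge2$ and all nonempty sets $A_1<\dots<A_m$ in $[N]$.

Given such sets, let $i=\min A_1$, $j=\max A_m$ and $w=y_{(i,j)}$. All their other elements lie strictly between $i$ and $j$, so
\[
y_{A_1}=\alpha(w)\,y_i,\qquad y_{A_2}+\dots+y_{A_{m-1}}=\sigma(w),\qquad y_{A_m}=\beta(w)\,y_j
\]
for some functions $\alpha,\beta>0$ and $\sigma\ge0$. Therefore \eqref{eq:drop} is the condition of type $(i,j)$ with
\[
\psi(w,z)=\chi\bigl(\sigma(w)+\beta(w)z\bigr),\qquad \gamma(w)=\alpha(w)/\beta(w).
\]
There are finitely many equations \eqref{eq:drop}, so Lemma~\ref{lem:main} gives a common solution $y$.

\medskip\noindent\textbf{Step II: products.} Color each nonempty $B\subseteq[N]$ by $\chi(y_B)$. Theorem~\ref{thm:unions} gives $B_1<\dots<B_n$ whose nonempty unions all have one color, say red. Put $x_i=y_{B_i}>0$, and let $\emptyset\neq S\subseteq[n]$.

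The product $\prod_{i\in S}x_i$ equals $y_B$ for $B=\bigcup_{i\in S}B_i$, so it is red. By \eqref{eq:drop}, we can delete the terms of $\sum_{i\in S}x_i$ one at a time from the left without changing its color. So this sum has the color of $x_{\max S}$, which is red. This proves Theorem~\ref{thm:main}. \qed

\section{Discussions and open problems}

The $x_i$ can be taken to be distinct. As noted in \cite[Remark 1.1]{hunter}, it suffices to refine the coloring so that $z$ and $2z$ never share a color, for example by the parity of the $2$-adic valuation.

Like the proof of Alweiss, ours is effective. The moves depend only on the coefficient functions and on bounds for the numbers of colors. Unwinding the induction from the point $(1,\dots,1)$ therefore gives a finite set of candidates for $(x_1,\dots,x_n)$ that can be computed from $n$ and $r$ alone.

Step II also shows that $\sum_{t=1}^m\prod_{i\in S_t}x_i$ is red whenever $S_1<\dots<S_m$ are nonempty subsets of $[n]$, because the sets $\bigcup_{i\in S_t}B_i$ are again in increasing order. This is the extension stated in \cite[Section 6]{alweiss}. The extension in \cite{hunter} allows arbitrary disjoint $S_t$, and we do not recover it. In $x_1x_3+x_2$, for instance, the first and last variables lie in the same term, so Step I does not apply.

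\begin{question}
Can the partition regularity over $\Qp$ of all sums of disjoint products be proved with linear recurrence alone?
\end{question}

Finally, our argument does not prove Conjecture~\ref{conj:hindman}. The coefficient $\alpha/\beta$ in Step I need not be an integer, so the moves can leave $\N$. The same obstacle appears in \cite{alweiss}.

\begin{question}
Does Conjecture~\ref{conj:hindman} have a short combinatorial proof?
\end{question}

\section{Acknowledgments}

Several ideas above come from earlier work. The two-stage plan, the use of shifts and scalings, the device of preparing in advance for finitely many later changes, and the use of the theorems of Ramsey and Folkman to select the monomials are due to Alweiss \cite{alweiss}. Hunter \cite{hunter} made that device explicit and used auxiliary colorings of tuples. He also stated the goal of the first stage in the form used here: a sum of products should have the color of the term containing the last variable, after which the unions theorem finishes the proof. The contribution of this paper is Lemma~\ref{lem:main} and the observation that it applies to \eqref{eq:drop}.

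\begin{thebibliography}{99}

\bibitem{alweiss} R. Alweiss, Monochromatic sums and products over $\Q$, arXiv:2307.08901 (2023); to appear in \emph{Duke Math. J.}

\bibitem{bl} V. Bergelson and A. Leibman, Polynomial extensions of van der Waerden's and Szemer\'edi's theorems, \emph{J. Amer. Math. Soc.} 9 (1996), 725--753.

\bibitem{bs} M. Bowen and M. Sabok, Monochromatic products and sums in the rationals, \emph{Forum Math. Pi} 12 (2024), e17.

\bibitem{grs} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley, 1990.

\bibitem{gs} B. Green and T. Sanders, Monochromatic sums and products, \emph{Discrete Anal.} (2016), Paper No. 5.

\bibitem{fsum} N. Hindman, Finite sums from sequences within cells of a partition of $N$, \emph{J. Combin. Theory Ser. A} 17 (1974), 1--11.

\bibitem{hindman} N. Hindman, Partitions and sums and products of integers, \emph{Trans. Amer. Math. Soc.} 247 (1979), 227--245.

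\bibitem{counter} N. Hindman, Partitions and sums and products---two counterexamples, \emph{J. Combin. Theory Ser. A} 29 (1980), 113--120.

\bibitem{hunter} Z. Hunter, On a method of Alweiss, arXiv:2308.10749 (2023).

\bibitem{moreira} J. Moreira, Monochromatic sums and products in $\N$, \emph{Ann. of Math.} 185 (2017), 1069--1090.

\bibitem{openai} OpenAI, Monochromatic finite sums and products in the positive integers, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{schur} I. Schur, \"Uber die Kongruenz $x^m+y^m\equiv z^m \pmod p$, \emph{Jahresber. Deutsch. Math.-Verein.} 25 (1916), 114--117.

\end{thebibliography}

\end{document}
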